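\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand*{\base}[1][H]{{#1}^{(0)}}
\newcommand{\inv}{^{-1}}
\newcommand*{\dd}{\,\mathrm d}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Hils}{\mathcal H}
\newcommand{\inpro}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\title[Topological correspondences without disintegration]{$\Cst$-correspondences from topological correspondences, without disintegration}
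\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,\alpha)$ and $(H,\beta)$ be locally compact groupoids with Haar systems, not necessarily Hausdorff or second countable. By a theorem of Holkar, a topological correspondence between them yields a $\Cst$-correspondence from $\Cst(G,\alpha)$ to $\Cst(H,\beta)$. We give a short proof which uses no representation theory of groupoids. The inner product is a limit of sums of squares, and the left action is bounded by a Gaussian average over imaginary powers of the adjoining function. We also clarify which notion of proper action the theorem requires.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A $\Cst$-correspondence from a $\Cst$-algebra $A$ to a $\Cst$-algebra $B$ is a Hilbert $B$-module with a non-degenerate representation of~$A$. Holkar~\cite{Holkar} obtains one from $\Cst(G,\alpha)$ to $\Cst(H,\beta)$ out of a \emph{topological correspondence}. This is a $G$-$H$-bispace $X$, proper for~$H$, with a family of measures that is invariant under~$H$ and quasi-invariant under~$G$, with a continuous Radon--Nikodym derivative~$\Delta$. His main theorem asserts that $C_c(X)$ completes to a $\Cst$-correspondence. Its substance lies in the two inequalities
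\[
\inpro ff\ge0,\qquad \inpro{\phi f}{\phi f}\le\norm\phi_I^2\,\inpro ff
\]
in $\Cst(H,\beta)$, for $f\in C_c(X)$ and $\phi\in C_c(G)$. We prove both directly. Neither the groupoids nor $X$ need be Hausdorff or second countable, the actions need not be free, and the measures need not have full support.

The theorem descends from the equivalence theorem of Muhly, Renault and Williams~\cite{MRW}. The proof in~\cite{Holkar} applies Renault's disintegration theorem~\cite{Renault87} twice. For the first inequality, a representation of $\Cst(H,\beta)$ is disintegrated and then induced by means of transverse measures, as in \cite{Renault87,HolkarRenault}. The second comes from the version of Renault's theorem for densely defined representations. Renault describes the resulting induced representations in~\cite{Renault14}. The disintegration theorem has a long proof, which assumes second countability; see~\cite{MW}. For Hausdorff groupoids, Buss, Holkar and Meyer~\cite{BHM1,BHM2} replace it by a disintegration theorem for Hilbert modules that needs no countability. Easier arguments are known for \'etale groupoids \cite{AKM,Neshveyev}. Tu~\cite{Tu} treats a class of correspondences between reduced $\Cst$-algebras in the non-Hausdorff case.

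Our proof needs no form of disintegration, no measurable field of Hilbert spaces, and no measure on $\base$ or on $X/H$. For the first inequality, a cutoff function and the Stone--Weierstra\ss{} theorem exhibit $\inpro ff$ as a limit of sums $\sum h^**h$. For the second, suppose first that $\Delta=1$. Then Fubini's theorem shows that $\phi\mapsto\inpro f{\phi f}$ is continuous for the $I$-norms, and the binomial series of $\sqrt{1-\phi^**\phi}$ finishes the argument. For general~$\Delta$ this continuity fails, because the left action contains the unbounded factor $\Delta^{1/2}$. But the factor $\Delta^{1/2+it}$ defines an action as well, for each real~$t$. Averaging over $t$ against a Gaussian preserves positivity and produces the \emph{bounded} factor $\Delta^{1/2}\exp(-\varepsilon(\log\Delta)^2)$. The easy argument now applies, and we let $\varepsilon$ tend to~$0$.

The ingredients are classical. Cutoff functions are the usual tool for proper actions; compare \cite[Section~6]{Tu}. The square root argument is the one used for positive functionals on Banach $*$-algebras \cite[\S2.1]{Dixmier}. The twist by $\Delta^{it}$ is the modular dynamics of \cite[Chapter~II]{Renault80}, and Gaussian smoothing is familiar from modular theory. Our average was suggested by Maharam's measure preserving extension of a non-singular action~\cite{Maharam}. We have not seen it used to bound the left action.

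The word \emph{proper} needs care, and \cite{Holkar} does not define it. One may ask that inverse images of compact sets be compact or, with Bourbaki, only quasi-compact. The two conditions agree if $H$ is Hausdorff or acts freely. With the first, we prove the theorem as stated (Theorem~\ref{thm:main}). With the second, the statement needs a correction, since the inner product need not take values in $C_c(H)$ (Example~\ref{exa:bourbaki}). We show that the theorem holds whenever it does (Theorem~\ref{thm:bourbaki}).

\smallskip
The article is arranged as follows.

\paragraph{Section 1 (Preliminaries):} We fix conventions and prove two lemmas on compactly supported functions.

\paragraph{Section 2 (Topological correspondences):} We check the algebraic identities, prove the two inequalities and deduce the main theorem. The last subsection treats Bourbaki's notion of properness; the main proof does not depend on it.

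\paragraph{Section 3 (Examples):} Two examples explain the need for the Gaussian average and for the care about properness.

\section{Preliminaries}

\subsection{Functions and families of measures}

As in \cite{Holkar,Tu}, \emph{compact} means quasi-compact and Hausdorff, and a space is \emph{locally compact} if each point has a compact neighbourhood. Points of such a space are closed. We call a subset \emph{bounded} if it lies in a quasi-compact set or, equivalently, in a finite union of compact sets.

Let $Z$ be locally compact. For a Hausdorff open set $U\subseteq Z$, we extend the functions in $C_c(U)$ by zero, and $C_c(Z)$ is the span of all these functions. It is the usual space if $Z$ is Hausdorff, and it is always stable under multiplication by continuous functions. By partitions of unity, it is enough to let $U$ run through one cover of~$Z$. By Tietze's theorem, restriction to a closed subspace $Z'$ maps $C_c(Z)$ onto $C_c(Z')$. In particular, \emph{elements of $C_c(Z)$ are continuous on closed Hausdorff subspaces}. We say that $F_n\to F$ \emph{inductively} if the convergence is uniform and all $F_n$ vanish outside one bounded set.

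Let $p\colon Y\to T$ be a continuous map of locally compact spaces, where $T$ and the fibres of $p$ are Hausdorff. A \emph{continuous family of measures} along $p$ consists of Radon measures $\mu_t$ on $p\inv(t)$ such that $\mu(g)\colon t\mapsto\int g\dd\mu_t$ is continuous for all $g\in C_c(Y)$. The indicator function of a quasi-compact set $K\subseteq Y$ is dominated by an element of $C_c(Y)$, so
\begin{equation}\label{eq:finite}
\sup_{t}\mu_t\bigl(K\cap p\inv(t)\bigr)<\infty .
\end{equation}

\begin{lemma}\label{lem:fibre}
Let $p$ and $\mu$ be as above, let $q\colon Z\to T$ be continuous, and let $F\in C_c(Y\times_TZ)$.
\begin{enumerate}[label=\textup{\roman*)}]
\item There are finite sums $F_n$ of functions $g\otimes h$, with $g\in C_c(Y)$ and $h\in C_c(Z)$, such that $F_n\to F$ inductively.
\item The function $z\mapsto\int F(y,z)\dd\mu_{q(z)}(y)$ lies in $C_c(Z)$.
\end{enumerate}
\end{lemma}

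\begin{proof}
We may assume that $F\in C_c(V\times_TW)$ with $V$ and $W$ Hausdorff and open. Extend $F$ to an element of $C_c(V\times W)$. The Stone--Weierstra\ss{} theorem gives (i), with all supports in one compact subset of $V\times W$. For $g\otimes h$, the function in (ii) is $(\mu(g)\circ q)\,h\in C_c(W)$. By~\eqref{eq:finite} we may pass to the limit in $C_c(W)$.
\end{proof}

We shall interchange integrals only for continuous, compactly supported functions on a product of two locally compact Hausdorff spaces. This needs no countability.

\subsection{Groupoids}

A \emph{locally compact groupoid} $H$ is a topological groupoid which is locally compact and has a Hausdorff unit space~$\base$. We write $r$ and $s$ for all range, source and momentum maps. The space $\base$ is locally compact, and the fibres $H^u=r\inv(u)$ are closed and Hausdorff \cite[Propositions 2.5 and~2.8]{Tu}. A \emph{Haar system} is a left invariant continuous family $\beta=\{\beta^u\}$ of measures along $r$ with full support. It makes $C_c(H)$ a normed $*$-algebra, with
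\begin{gather*}
(\psi*\psi')(\eta)=\int\psi(\zeta)\psi'(\zeta\inv\eta)\dd\beta^{r(\eta)}(\zeta),\qquad \psi^*(\eta)=\overline{\psi(\eta\inv)},\\
\norm\psi_r=\sup_u\int|\psi|\dd\beta^u,\qquad \norm\psi_I=\max\{\norm\psi_r,\norm{\psi^*}_r\}.
\end{gather*}
As usual \cite{Renault80}, $\Cst(H,\beta)$ is the enveloping $\Cst$-algebra of the $I$-norm completion. Thus the map $C_c(H)\to\Cst(H,\beta)$ is contractive, and every contractive $*$-homomorphism from $C_c(H)$ to a $\Cst$-algebra extends to $\Cst(H,\beta)$. By~\eqref{eq:finite}, inductive convergence in $C_c(H)$ implies convergence in the $I$-norm, hence in $\Cst(H,\beta)$.

\subsection{Proper actions}

Let $X$ be a locally compact right $H$-space. Put $X_u=s\inv(u)$ and
\[
\Psi\colon X\times_{\base}H\to X\times X,\qquad \Psi(x,\eta)=(x,x\eta).
\]
The action is \emph{proper} if $\Psi\inv(C)$ is compact for every compact set $C$. It is \emph{proper in the sense of Bourbaki} if these sets are quasi-compact. The latter condition already implies that $\Psi$ is closed \cite[Proposition~1.6]{Tu}. The two notions agree if the action is free or $H$ is Hausdorff, because $\Psi\inv(C)$ then injects continuously into $C$ or $C\times H$.

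\begin{lemma}\label{lem:proper}
Let the action be proper and let $f\in C_c(X)$.
\begin{enumerate}[label=\textup{\roman*)}]
\item Each $X_u$ is Hausdorff, and $(x,\eta)\mapsto f(x\eta)$ is continuous on $X_u\times H^u$.
\item If $K\subseteq X$ is bounded, so is $\{\eta\in H:K\eta\cap K\ne\emptyset\}$. Moreover,
\[
N(f):=\sup_{x\in X}\int|f(x\eta)|\dd\beta^{s(x)}(\eta)<\infty .
\]
\item If $U\subseteq X$ is Hausdorff and open and $e\in C_c(U)$, then $(x,\eta)\mapsto e(x)f(x\eta)$ lies in $C_c(U\times_{\base}H)$.
\end{enumerate}
Parts \textup{(i)} and \textup{(ii)} only need properness in the sense of Bourbaki.
\end{lemma}

\begin{proof}
(i) The diagonal of $X_u$ is the image of the closed set $X_u\times\{u\}$ under $\Psi$, so it is closed. For $\psi\in C_c(H)$, the function $f(x\eta)\psi(\eta)$ arises from $f\otimes\psi$ by the homeomorphism $(x,\eta)\mapsto(x\eta,\eta)$ of fibre products. So it lies in $C_c(X\times_{\base}H)$ and is continuous on $X_u\times H^u$. Now choose $\psi$ non-zero at a given point.

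(ii) The set is the projection of $\Psi\inv(K\times K)$ to $H$. Let $f$ vanish outside~$K$. The integral is constant on orbits and vanishes on those which miss $K$. On $K$ it is bounded, by the first claim and~\eqref{eq:finite}.

(iii) We may assume that $f\in C_c(U')$ with $U'$ Hausdorff and open. The open set $W=\Psi\inv(U\times U')$ is Hausdorff, since any two of its points have a common neighbourhood $\Psi\inv(C)$ with $C$ compact. Our function is continuous on $W$ and vanishes outside the compact subset $\Psi\inv(\supp e\times\supp f)$ of~$W$.
\end{proof}

\subsection{\texorpdfstring{$\Cst$}{C*}-correspondences}

We use the standard completion procedure \cite[Lemma~2.16]{RW}. Let $E$ be a right module over a dense $*$-subalgebra $B_0$ of a $\Cst$-algebra $B$. Let $\inpro\cdot\cdot$ be a $B_0$-valued sesquilinear form on $E$ such that $\inpro fg^*=\inpro gf$, $\inpro f{gb}=\inpro fgb$, and $\inpro ff\ge0$ in $B$. Then the Hausdorff completion of $E$ for the seminorm $\norm{\inpro ff}^{1/2}$ is a Hilbert $B$-module. Bounded, formally adjoint operators on $E$ extend to adjointable operators on it.

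\section{Topological correspondences}

\begin{definition}[{\cite[Definition~2.1]{Holkar}}]\label{def:corr}
Let $(G,\alpha)$ and $(H,\beta)$ be locally compact groupoids with Haar systems. A \emph{topological correspondence} $(X,\lambda)$ from the first to the second is given by the following data and conditions.
\begin{enumerate}[label=\roman*)]
\item $X$ is a locally compact space with commuting continuous actions of $G$ on the left and $H$ on the right; in particular, $s(\gamma x)=s(x)$ and $r(x\eta)=r(x)$.
\item The right action is proper.
\item $\lambda=\{\lambda_u\}$ is a continuous family of measures along $s\colon X\to\base$, and $x\mapsto x\eta$ carries $\lambda_{r(\eta)}$ to $\lambda_{s(\eta)}$ for each $\eta\in H$.
\item There is a continuous \emph{adjoining function} $\Delta\colon G\times_{\base[G]}X\to(0,\infty)$ such that, for all $u\in\base$ and $F\in C_c(G\times_{\base[G]}X)$,
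\begin{multline*}
\iint F(\gamma\inv,x)\dd\alpha^{r(x)}(\gamma)\dd\lambda_u(x)\\
=\iint F(\gamma,\gamma\inv x)\,\Delta(\gamma,\gamma\inv x)\dd\alpha^{r(x)}(\gamma)\dd\lambda_u(x).
\end{multline*}
\end{enumerate}
\end{definition}

In \cite{Holkar} the measures $\lambda_u$ are also non-zero; we do not need this. Fix a topological correspondence. On $X*G=\{(x,\gamma):r(x)=r(\gamma)\}$ put
\[
D(x,\gamma)=\Delta(\gamma,\gamma\inv x),\qquad \iota(x,\gamma)=(\gamma\inv x,\gamma\inv),
\]
and let $\nu_u(F)=\iint F(x,\gamma)\dd\alpha^{r(x)}(\gamma)\dd\lambda_u(x)$. Since $X_u*G$ is closed in $X*G$, condition (iv) says that
\begin{equation}\label{eq:qi}
\nu_u(F\circ\iota)=\nu_u(FD)\qquad\text{for all }F\in C_c(X_u*G).
\end{equation}
This determines $D$ only over the $H$-invariant set $S=\bigcup_u\supp\lambda_u$. There it has the following well-known properties, which we prove for completeness.

\begin{lemma}\label{lem:cocycle}
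For $x\in S$, $\gamma,\kappa\in G^{r(x)}$ and $\eta\in H^{s(x)}$,
\[
D(x\eta,\gamma)=D(x,\gamma),\qquad D(x,\kappa)=D(x,\gamma)\,D(\gamma\inv x,\gamma\inv\kappa).
\]
In particular, $D(x,r(x))=1$ and $D(\gamma\inv x,\gamma\inv)=D(x,\gamma)\inv$.
\end{lemma}

\begin{proof}
Let $u=s(x)$. The map $(y,\gamma)\mapsto(y\eta,\gamma)$ commutes with $\iota$ and carries $\nu_u$ to $\nu_{s(\eta)}$. So \eqref{eq:qi} also holds with $D(y\eta,\gamma)$ in place of $D(y,\gamma)$. Two continuous densities that give the same integrals agree over $\supp\lambda_u$, because $\alpha$ has full support. This is the first identity.

Next consider the triples $(y,\gamma,\kappa)$ with $y\in X_u$ and $\gamma,\kappa\in G^{r(y)}$, the integral $m(F)=\iiint F\dd\alpha^{r(y)}(\kappa)\dd\alpha^{r(y)}(\gamma)\dd\lambda_u(y)$, and the involutions
\[
\sigma(y,\gamma,\kappa)=(y,\kappa,\gamma),\qquad \tau(y,\gamma,\kappa)=(\gamma\inv y,\gamma\inv,\gamma\inv\kappa).
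\]
Fubini's theorem gives $m(F\circ\sigma)=m(F)$. Left invariance of $\alpha$ and \eqref{eq:qi} give $m(F\circ\tau)=m\bigl(F\cdot D(y,\gamma)\bigr)$. Hence
\begin{align*}
m(F\circ\sigma\tau\sigma)&=m\bigl(F\cdot D(y,\kappa)\bigr),\\
m(F\circ\tau\sigma\tau)&=m\bigl(F\cdot D(y,\gamma)D(\gamma\inv y,\gamma\inv\kappa)\bigr).
\end{align*}
Both $\sigma\tau\sigma$ and $\tau\sigma\tau$ send $(y,\gamma,\kappa)$ to $(\kappa\inv y,\kappa\inv\gamma,\kappa\inv)$. Compare densities as before.
\end{proof}

For $\phi\in C_c(G)$, $f,g\in C_c(X)$ and $\psi\in C_c(H)$, the operations of \cite{Holkar} are
\begin{equation}\label{eq:operations}
\left\{\begin{aligned}
(\phi f)(x)&=\int\phi(\gamma)f(\gamma\inv x)D(x,\gamma)^{1/2}\dd\alpha^{r(x)}(\gamma),\\
(f\psi)(x)&=\int f(x\eta)\psi(\eta\inv)\dd\beta^{s(x)}(\eta),\\
\inpro fg(\eta)&=\int\overline{f(x)}g(x\eta)\dd\lambda_{r(\eta)}(x).
\end{aligned}\right.
\end{equation}
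For a continuous function $w\colon\R\to\C$, we define $\pi^w(\phi)f$ like $\phi f$, with $D^{1/2}$ replaced by $D^{1/2}\,w(\log D)$. We write $\pi_t$ for $\pi^w$ when $w$ is the character $\chi_t(y)=e^{ity}$. So $\pi_t$ uses the factor $D^{1/2+it}$, and $\pi_0(\phi)f=\phi f$.

\begin{lemma}\label{lem:algebra}
The functions $\pi^w(\phi)f$ and $f\psi$ lie in $C_c(X)$, and $\inpro fg$ lies in $C_c(H)$. The form $\inpro\cdot\cdot$ is continuous for inductive convergence. For all $t\in\R$,
\begin{gather}
(f\psi)\psi'=f(\psi*\psi'),\quad \inpro f{g\psi}=\inpro fg*\psi,\quad \inpro fg^*=\inpro gf,\label{eq:right}\\
\inpro g{\pi_t(\phi)\pi_t(\phi')f}=\inpro g{\pi_t(\phi*\phi')f},\label{eq:mult}\\
\inpro{\pi_t(\phi)f}g=\inpro f{\pi_t(\phi^*)g}.\label{eq:adj}
\end{gather}
\end{lemma}

\begin{proof}
The integrands of $\pi^w(\phi)f$ and $f\psi$ arise from elementary tensors by a homeomorphism of fibre products and multiplication by a continuous function. So they are $C_c$-functions. So is the integrand of $\inpro fg$, by Lemma~\ref{lem:proper}(iii). Lemma~\ref{lem:fibre}(ii) now gives the first claim. Continuity follows from Lemma~\ref{lem:proper}(ii) and~\eqref{eq:finite}.

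The first two identities in \eqref{eq:right} follow from Fubini's theorem and the invariance of~$\beta$. The third is the invariance of~$\lambda$.

Put $z=\frac12+it$. For $x\in S$, left invariance of $\alpha$ and Lemma~\ref{lem:cocycle} give
\[
\bigl(\pi_t(\phi)\pi_t(\phi')f\bigr)(x)=\iint\phi(\gamma)\phi'(\gamma\inv\kappa)f(\kappa\inv x)D(x,\kappa)^z\dd\alpha^{r(x)}(\kappa)\dd\alpha^{r(x)}(\gamma),
\]
and this equals $(\pi_t(\phi*\phi')f)(x)$ by Fubini's theorem. Inner products depend only on restrictions to $S$, so \eqref{eq:mult} follows.

Finally, fix $\eta\in H^u$ and define $F\in C_c(X_u*G)$ by
\[
F(x,\gamma)=\overline{\phi(\gamma)f(\gamma\inv x)}\,g(x\eta)\,D(x,\gamma)^{-z}.
\]
Since $1-z=\bar z$, we have $\nu_u(FD)=\inpro{\pi_t(\phi)f}g(\eta)$. For $x\in\supp\lambda_u$, Lemma~\ref{lem:cocycle} gives
\[
(F\circ\iota)(x,\gamma)=\overline{f(x)}\,\phi^*(\gamma)\,g(\gamma\inv x\eta)\,D(x\eta,\gamma)^z .
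\]
So $\nu_u(F\circ\iota)=\inpro f{\pi_t(\phi^*)g}(\eta)$, and \eqref{eq:adj} follows from~\eqref{eq:qi}.
\end{proof}

\subsection{The right action and the Hilbert module}

\begin{proposition}\label{prop:positive}
For $f\in C_c(X)$, there is a sequence of finite sums $\sum_l h_l^**h_l$, with $h_l\in C_c(H)$, which converges inductively to $\inpro ff$. Hence $\inpro ff\ge0$ in $\Cst(H,\beta)$.
\end{proposition}

\begin{proof}
Let $f$ vanish outside the quasi-compact set $K$. Choose finitely many Hausdorff open sets $U_i$ and non-negative $e_i\in C_c(U_i)$ such that the sets $\{e_i>0\}$ cover~$K$. The function
\[
b(x)=\sum_i\int e_i(x\zeta)^2\dd\beta^{s(x)}(\zeta)
\]
is constant on orbits and positive on $K$. It is continuous: Lemmas \ref{lem:proper}(iii) and~\ref{lem:fibre}(ii) show that $eb\in C_c(U)$ whenever $U$ is Hausdorff and open and $e\in C_c(U)$. So $b\ge c$ on $K$ for some $c>0$. After dividing each $e_i$ by $\max\{b,c\}^{1/2}$, we have $b=1$ on~$K$.

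For $F\in C_c(X\times_{\base}H)$ and $\eta\in H^u$, put
\[
Q(F)(\eta)=\int_{H^u}\int_{X_u}\overline{F(x\zeta,\zeta\inv)}\,F(x\zeta,\zeta\inv\eta)\dd\lambda_u(x)\dd\beta^u(\zeta).
\]
Each factor is the pull-back of $F$ by a homeomorphism of $X_u\times H^u$ onto a closed subspace, so it is continuous with compact support. If $F$ vanishes outside a quasi-compact set $K'\times L$, then $Q(F)$ vanishes outside the bounded set $L\inv L$. Moreover, the integrand vanishes unless $x\zeta\in K'$ and $\zeta\in L\inv$. By \eqref{eq:finite} and the invariance of $\lambda$, the measure of this set is bounded uniformly in $u$. Therefore $Q$ preserves inductive convergence.

The function $F_i(x,\zeta)=e_i(x)f(x\zeta)$ lies in $C_c(U_i\times_{\base}H)$ by Lemma~\ref{lem:proper}(iii). The integrand of $Q(F_i)(\eta)$ is $e_i(x\zeta)^2\,\overline{f(x)}f(x\eta)$. Since $b=1$ on $K$, Fubini's theorem gives
\[
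\inpro ff=\sum_iQ(F_i).
\]
By Lemma~\ref{lem:fibre}(i), it remains to write $Q(F)$ as a sum of squares when $F=\sum_jg_j\otimes a_j$ is a finite sum with $g_j\in C_c(U_i)$ and $a_j\in C_c(H)$. As $U_i$ is Hausdorff, $\overline{g_j}g_k\in C_c(U_i)$. So the positive semidefinite matrix $m_{jk}(v)=\int\overline{g_j}g_k\dd\lambda_v$ depends continuously on $v\in\base$, and so does its positive square root $p(v)$. Put $h_l=\sum_k(p_{lk}\circ r)\,a_k\in C_c(H)$. By the invariance of~$\lambda$,
\[
Q(F)(\eta)=\sum_{j,k}\int m_{jk}(s(\zeta))\,\overline{a_j(\zeta\inv)}\,a_k(\zeta\inv\eta)\dd\beta^{r(\eta)}(\zeta)=\sum_l(h_l^**h_l)(\eta).\qedhere
\]
\end{proof}

By \eqref{eq:right} and Proposition~\ref{prop:positive}, the Hausdorff completion $\Hils(X)$ of $C_c(X)$ is a Hilbert $\Cst(H,\beta)$-module.

\subsection{The left action and the \texorpdfstring{$\Cst$}{C*}-correspondence}

\begin{proposition}\label{prop:bounded}
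For $\phi\in C_c(G)$ and $f\in C_c(X)$, we have $\inpro{\phi f}{\phi f}\le\norm\phi_I^2\inpro ff$ in $\Cst(H,\beta)$.
\end{proposition}

\begin{proof}
Fix $f$, and let $\mathcal A=\C1\oplus C_c(G)$ be the unitisation, normed by $\norm{c1+\xi}=|c|+\norm\xi_I$. For continuous $w\colon\R\to\C$, define a linear map
\[
T_w\colon\mathcal A\to C_c(H),\qquad T_w(c1+\xi)=c\,w(0)\inpro ff+\inpro f{\pi^w(\xi)f}.
\]
The function $\xi(\gamma)f(\gamma\inv x)$ vanishes outside a bounded set, on which $\log D$ is bounded. Hence, for fixed $a\in\mathcal A$, the linear map $w\mapsto T_w(a)$ takes locally uniform convergence to inductive convergence.

\emph{Positivity.} If $w=\chi_t$, then for all $a\in\mathcal A$,
\begin{equation}\label{eq:positive-map}
T_w(a^*)=T_w(a)^*,\qquad T_w(a^*a)\ge0\ \text{ in }\Cst(H,\beta).
\end{equation}
This follows from Lemma~\ref{lem:algebra} and Proposition~\ref{prop:positive}, since $T_w(a^*a)=\inpro gg$ with $g=cf+\pi_t(\xi)f$ for $a=c1+\xi$. Now let $\varepsilon>0$ and
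\[
w(y)=e^{-\varepsilon y^2}=\frac1{\sqrt{4\pi\varepsilon}}\int_\R e^{-t^2/4\varepsilon}\chi_t(y)\dd t .
\]
Taking Riemann sums, $w$ is a locally uniform limit of linear combinations of characters with positive coefficients. So \eqref{eq:positive-map} holds for this $w$ too.

\emph{Continuity.} For this $w$ we have $0\le D^{1/2}w(\log D)\le M:=e^{1/(16\varepsilon)}$. For $x\in X_u$, Fubini's theorem on $G^{r(x)}\times H^u$ gives
\begin{align*}
\int\bigl|(\pi^w(\xi)f)(x\eta)\bigr|\dd\beta^u(\eta)
&\le M\int|\xi(\gamma)|\int|f(\gamma\inv x\eta)|\dd\beta^u(\eta)\dd\alpha^{r(x)}(\gamma)\\
&\le M\,N(f)\,\norm\xi_I .
\end{align*}
Multiply by $|f(x)|$, integrate over $X_u$ and use Fubini's theorem again. This yields
\[
\norm{T_w(\xi)}_r\le\Bigl(M\,N(f)\,\sup_u\int|f|\dd\lambda_u\Bigr)\norm\xi_I .
\]
The constant is finite by Lemma~\ref{lem:proper}(ii) and~\eqref{eq:finite}. Since $T_w(\xi)^*=T_w(\xi^*)$, the same bound holds for $\norm{T_w(\xi)}_I$. Thus $T_w$ is continuous as a map $\mathcal A\to\Cst(H,\beta)$.

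\emph{Conclusion.} By scaling, it suffices to show that $\inpro{\phi f}{\phi f}\le\inpro ff$ when $\norm\phi_I<1$. Let $a_n\in\mathcal A$ be the partial sums of the binomial series of $\sqrt{1-\phi^**\phi}$. They are self-adjoint, and $a_n^2\to1-\phi^**\phi$ in $\mathcal A$. Therefore
\[
T_w(1-\phi^**\phi)=\lim_nT_w(a_n^*a_n)\ge0 .
\]
As $\varepsilon\to0$, $w$ tends to $1$ locally uniformly. So the left-hand side tends to $\inpro ff-\inpro f{(\phi^**\phi)f}$, which is $\inpro ff-\inpro{\phi f}{\phi f}$ by \eqref{eq:mult} and~\eqref{eq:adj}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(X,\lambda)$ be a topological correspondence from $(G,\alpha)$ to $(H,\beta)$. Then the operations \eqref{eq:operations} make $\Hils(X)$ a $\Cst$-correspondence from $\Cst(G,\alpha)$ to $\Cst(H,\beta)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:bounded}, \eqref{eq:mult} and \eqref{eq:adj}, the left action defines an $I$-norm contractive $*$-homomorphism from $C_c(G)$ to the adjointable operators on $\Hils(X)$. It extends to $\Cst(G,\alpha)$.

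For non-degeneracy, let $f\in C_c(X)$ vanish outside the quasi-compact set $K$. Since $\alpha$ has full support, there is a non-negative $a\in C_c(G)$ with $\alpha(a)\ge1$ on $r(K)$. Dividing $a$ by $\max\{\alpha(a),1\}\circ r$, we get $\alpha(a)=1$ on $r(K)$. The function $F(\gamma,y)=a(\gamma)f(\gamma y)\Delta(\gamma,y)^{-1/2}$ lies in $C_c(G\times_{\base[G]}X)$, and
\[
f(x)=\int F(\gamma,\gamma\inv x)\,D(x,\gamma)^{1/2}\dd\alpha^{r(x)}(\gamma).
\]
Approximate $F$ by sums $\sum_j\phi_j\otimes f_j$ as in Lemma~\ref{lem:fibre}(i). Then the sums $\sum_j\phi_jf_j$ converge to $f$ inductively, hence in $\Hils(X)$.
\end{proof}

\subsection{Proper actions in the sense of Bourbaki}

The extra hypothesis in the next theorem only says that the formula for the inner product has its intended range. Example~\ref{exa:bourbaki} shows that it cannot be omitted.

\begin{theorem}\label{thm:bourbaki}
In Definition~\ref{def:corr}, assume only that the right action is proper in the sense of Bourbaki. If $\inpro fg\in C_c(H)$ for all $f,g\in C_c(X)$, then the conclusion of Theorem~\ref{thm:main} holds.
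\end{theorem}

\begin{proof}
The stronger notion entered only through Lemma~\ref{lem:proper}(iii). This was used to show that $\inpro fg\in C_c(H)$, which we now assume, and in Proposition~\ref{prop:positive}. So we only have to prove that $\inpro ff\ge0$.

Let $E=\overline{\base}\setminus\base$. Call a Hausdorff open set $U\subseteq X$ \emph{good} if no point of $U$ is fixed by an arrow in $E$. Let $X'$ be the union of the good sets. If $U$ is good and $U'$ is Hausdorff and open, then $\Psi\inv(U\times U')$ is Hausdorff. Indeed, let a net $(x_i,\eta_i)$ have two limits $(x,\eta)$ and $(x',\eta')$ in this set. Then $x=x'$ and $x\eta=x\eta'$. The units $\eta_i\eta_i\inv$ converge to $\eta'\eta\inv$, which fixes $x$, so $\eta=\eta'$. Hence Lemma~\ref{lem:proper}(iii) holds for good $U$. For $f\in C_c(X')$, the proof of Proposition~\ref{prop:positive} now applies with $K\subseteq X'$ and good sets $U_i$; it needs the continuity of $b$ only on~$X'$.

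We claim that $S\subseteq X'$. We use the following familiar fact; compare \cite[Section~3]{Tu}. If $k\in C_c(H)$ and $(\eta_i)$ is a universal net in $H$, then
\begin{equation}\label{eq:limits}
\lim_ik(\eta_i)=\sum_{\eta\text{ a limit of }(\eta_i)}k(\eta).
\end{equation}
To check this, we may take $k\in C_c(V)$ with $V$ Hausdorff and open. Then the net either has exactly one limit in $V$, or has none and eventually leaves the compact support of~$k$.

Let $x\in S$. Choose a Hausdorff open set $U$ and a non-negative $g\in C_c(U)$ with $g(x)>0$. The non-negative function $k=\inpro gg$ lies in $C_c(H)$, so $O=\{k>0\}$ is open by~\eqref{eq:limits}. Since $x\in\supp\lambda_{s(x)}$, the set $O$ contains the stabiliser of~$x$. Let $\kappa\in E$, and take a universal net of units $u_i\to\kappa$. It also converges to $r(\kappa)\neq\kappa$. On $\base$, $k$ is the continuous function $\lambda(g^2)$. So \eqref{eq:limits} gives $k(r(\kappa))\ge k(r(\kappa))+k(\kappa)$, and $\kappa\notin O$. The closed set $\Psi(\{(y,\eta):\eta\notin O\})$ misses $(x,x)$. Hence all points near $x$ have their stabilisers in $O$, and $x$ has a good neighbourhood.

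Finally, let $f\in C_c(U)$ with $U$ Hausdorff and open. Let $\rho$ increase through the functions in $C_c(U\cap X')$ with $0\le\rho\le1$. The functions $\lambda(|f-\rho f|^2)\in C_c(\base)$ decrease. At each $u$ they are eventually zero, because $\supp f\cap\supp\lambda_u$ is a compact subset of $U\cap X'$. By Dini's theorem they tend to zero uniformly. Taking sums, for any $f\in C_c(X)$ there are $f_n\in C_c(X')$, vanishing outside one bounded set, with $\sup_u\norm{f-f_n}_{L^2(\lambda_u)}\to0$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:proper}(ii), $\inpro{f_n}{f_n}\to\inpro ff$ inductively. Hence $\inpro ff\ge0$.
\end{proof}

\section{Examples}

\begin{example}[The average is needed]
Let $H$ be a non-unimodular group with left Haar measure $\beta$. Let $X=H$, with a right Haar measure $\lambda$. Let $G=\Z$ act by $n\cdot x=a^nx$, where the modular function of $H$ is not $1$ at~$a$. Then $\Delta(n,x)=\theta^n$ for some $\theta\ne1$. The point mass $\phi_n\in C_c(\Z)$ at $n$ has $I$-norm $1$. But for non-zero $f\ge0$ in $C_c(X)$,
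\[
\norm{\inpro f{\phi_nf}}_r=\theta^{n/2}\int f\dd\lambda\int f\dd\beta
\]
is unbounded in $n$. So the continuity step in Proposition~\ref{prop:bounded} fails for $w=1$.
\end{example}

\begin{example}[Bourbaki's notion alone is not enough]\label{exa:bourbaki}
Let $H$ be the quotient of $[0,1]\times\Z/2$ which identifies $(t,0)$ and $(t,1)$ for $t>0$; compare \cite[Example~2.3]{Tu}. This is a non-Hausdorff bundle of groups over $[0,1]$. Every $k\in C_c(H)$ satisfies
\[
\lim_{t\to0^+}k(t,0)=k(0,0)+k(0,1),
\]
and the counting measures form a Haar system. Let $G$ be the trivial group. Let $X=\base=[0,1]$, with the point masses as $\lambda$ and with $\Delta=1$. The action of $H$ is proper in the sense of Bourbaki, since $H$ is quasi-compact and $X$ is Hausdorff. The other conditions in Definition~\ref{def:corr} hold as well. For the constant function $f=1$, however, $\inpro ff$ is the constant function $1$ on $H$. It violates the displayed identity, so it does not lie in $C_c(H)$.
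\end{example}

\end{document}
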